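# Weakly locally common graphs: a classification to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hancock, Kráľ, Krnc and Volec classified the first twelve terms of the expansion that determines whether a graph is weakly locally common. We give a finite-dimensional classification valid for any number of terms. In particular, weak local commonness is decidable. We also show that it is ∀ℝ-hard, and hence coNP-hard. Finally, we answer both open problems of Hancock et al. in the negative and disprove their conjecture on decks containing an even cycle.

## 1. Introduction

### 1.1 Setting

A *kernel* is a bounded symmetric measurable function $U:[0,1]^2\to\mathbb R$. We write
$$t(H,U)=\int\prod_{uv\in E(H)}U(z_u,z_v)\,dz .$$
Kernels on finite probability spaces are identified with step functions on $[0,1]^2$.

Let $\|H\|$ be the number of edges of $H$. Let $s_F(H)$ be the number of edge subsets of $F$ that form a copy of $H$. Put
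$$c_k(F,U)=\sum_{\|H\|=k}s_F(H)\,t(H,U).$$
Then
$$t(F,\tfrac12+\varepsilon U)+t(F,\tfrac12-\varepsilon U)=2^{1-\|F\|}\Big(1+\sum_{k=2,4,\dots}(2\varepsilon)^kc_k(F,U)\Big).$$
The graph $F$ is *weakly locally common* if, for each $U$, this is at least $2^{1-\|F\|}$ for all sufficiently small $\varepsilon>0$.

An *$\ell$-deck* $\mathcal D$ is a finite multiset of $\ell$-edge graphs. Define $s_{\mathcal D}(H)$ and $c_k(\mathcal D,U)$ by summing over its members. Let $c(\mathcal D,U)$ be the sequence of the $c_k(\mathcal D,U)$ for even $k$ with $2\le k\le\ell$. **Sequences are always compared lexicographically.** Following [5], $\mathcal D$ is of

- *Class I* if $c(\mathcal D,U)>0$ for every non-zero kernel $U$;
- *Class II* if $c(\mathcal D,U)<0$ for some kernel $U$;
- *Class III* otherwise.

Thus $F$ is weakly locally common if and only if the deck $\{F\}$ is not of Class II.

The *$\ell$-deck of $F$* is the multiset $F[\ell]$ of its $\ell$-edge subgraphs. For $k\le\ell\le\|F\|$, the coefficient $c_k(F[\ell],U)$ is a positive multiple of $c_k(F,U)$. The *even girth* of a graph or deck is the length of the shortest even cycle occurring in it, or $\infty$ if there is none.

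### 1.2 Previous results

Csóka, Hubai and Lovász [4] gave a sufficient condition for weak local commonness that covers all graphs containing $C_4$ or $C_6$. They also found a connected graph that is not weakly locally common.

The strongest classification we know of is due to Hancock, Kráľ, Krnc and Volec [5]. For even $\ell\le12$, they determined the class of every $\ell$-deck that contains a two-edge path. Their answer is a decision tree that tests signs of polynomials in the numbers $s_{\mathcal D}(H)$.

They call a graph *principal* if it is an even cycle, or has minimum degree two and no even cycle. They call it *basic* if each component is a cycle or consists of two odd cycles joined by a path, possibly of length zero. For graphs $F$ of even girth $g$ they ask:

- **Problem 1.** Do the counts of principal graphs in $F[g]$ determine whether $F$ is weakly locally common?
- **Problem 2.** Do the counts of basic graphs in $F[g]$ determine it?

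They also state their belief that every deck containing an even cycle is of Class I or II. This would give a positive answer to Problem 1.

General linear inequalities between homomorphism densities are undecidable, both for graphons [6] and for kernels [2]. So it is not clear in advance that the classification can be continued to all orders.

### 1.3 New results

An *odd cactus* is a graph with no even cycle. Each of its blocks is a bridge or an odd cycle.

A *model* $\mathcal M$ consists of a finite probability space $(X,\pi)$, a kernel $A$ on $X$, and functions $T_a:X^a\to\mathbb R$ for odd $a\ge3$. Each $T_a$ must be invariant under cyclic shifts and reversal of its arguments. No relation between $A$ and the $T_a$ is required. For an odd cactus $H$, put
$$t(H,\mathcal M)=\mathbb E_{x\sim\pi^{V(H)}}\prod_{\text{bridges }uv}A(x_u,x_v)\prod_{\text{cycles }v_1\dots v_a}T_a(x_{v_1},\dots,x_{v_a}).$$
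For even $g$, put $t(C_g,\mathcal M)=t(C_g,A)$.

If an $\ell$-deck $\mathcal D$ has even girth $g$, then every subgraph with at most $g$ edges is an odd cactus or $C_g$. Hence $c_k(\mathcal D,\mathcal M)$ is defined for even $k\le\min(g,\ell)$. Let $c(\mathcal D,\mathcal M)$ be the sequence of these numbers.

**Theorem A.** *Let $\ell\ge4$ and $N=(\ell+1)^{2\ell^2}$. Let $\mathcal D$ be an $\ell$-deck of even girth $g\le\infty$.*

1. *$\mathcal D$ is of Class II if and only if $c(\mathcal D,\mathcal M)<0$ for some model $\mathcal M$ on at most $N$ points, or $c(\mathcal D,A)<0$ for some kernel $A$ on at most $N$ points.*
2. *Suppose $\mathcal D$ is not of Class II. Then it is of Class III if and only if $g=\infty$, or $c(\mathcal D,A)=0$ for some non-zero kernel $A$ on at most $N$ points.*

*Consequently, for every $\ell$ one can compute a finite decision tree that classifies all $\ell$-decks by the signs of integer polynomials in the $s_{\mathcal D}(H)$. Moreover, whether a given graph is weakly locally common is decidable in exponential space.*

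The next theorem answers Problems 1 and 2 negatively and refutes the belief quoted above.

**Theorem B.** *For every $g\ge656$ divisible by $4$, there are connected graphs $F^+$ and $F^-$ of even girth $g$ such that:*

1. *$F^+[\ell]=F^-[\ell]$ for all $\ell\le\frac32g-328$, and in particular for all $\ell\le g$;*
2. *$F^+$ is weakly locally common and $F^-$ is not;*
3. *their common $g$-deck contains $C_g$ and is of Class III.*

Real algebra cannot be avoided in Theorem A. Recall that ∀ℝ consists of the complements of problems reducible in polynomial time to the existential theory of the reals. It contains coNP.

**Theorem C.** *Deciding whether a given connected graph is weakly locally common is ∀ℝ-hard.*

The decision trees of [5] use only basic graphs, so Problem 2 has a positive answer for $g\le12$. This range is sharp.

**Proposition D.** *Problem 2 has a negative answer for $g=14$.*

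## 2. Standard facts

The following facts are standard; see [4, 5, 7]. A kernel acts as a compact self-adjoint operator $U=\sum_j\lambda_j\,\phi_j\otimes\phi_j$, where $\lambda_j\ne0$ and the $\phi_j$ are orthonormal. We have $t(C_k,U)=\sum_j\lambda_j^k$.

The kernel is *balanced* if $U1=0$. Equivalently, the two-edge path has density zero. In a balanced kernel, every graph with a vertex of degree one has density zero. If $F$ contains a two-edge path and $U$ is not balanced, then $c_2(F,U)>0$.

For a rooted graph $H$, let $u_H(z)$ be the integral defining $t(H,U)$ with the root fixed at $z$. Write $u_a=u_{C_a}$.

For odd $a$ and $b$, the *dumbbell* $D_k(a,b)$ is the $k$-edge graph formed by joining $C_a$ and $C_b$ by a path of length $k-a-b\ge0$. Define
$$m_j(a)=\lambda_j^{-a}\langle u_a,\phi_j\rangle .$$
For $k>a+b$ we have the absolutely convergent expansion
$$t(D_k(a,b),U)=\langle u_a,U^{k-a-b}u_b\rangle=\sum_j\lambda_j^k\,m_j(a)m_j(b).\tag{1}$$

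## 3. Proof of Theorem A

### 3.1 From models to kernels

We use the following result [5, Section 3].

**Power-sum lemma.** *Let $g\ge4$ be even, let $\delta>0$, and let $b_3,b_5,\dots,b_{g-1}$ be real. There are finitely many reals $s_\nu$ such that $\sum_\nu s_\nu^k=b_k$ for $k=3,5,\dots,g-1$ and $\sum_\nu s_\nu^g\le\delta$.*

In [5] it is used to prescribe densities of odd cycles with one root. We extend this idea to all vertices of a cycle at once.

**Lemma 1.** *Let $\mathcal M$ be a model, let $g\ge4$ be even, and let $\eta>0$. There is a kernel $U$ such that $t(H,U)=t(H,\mathcal M)$ for every odd cactus $H$ whose cycles are shorter than $g$, and*
$$t(C_g,\mathcal M)\le t(C_g,U)\le t(C_g,\mathcal M)+\eta .$$

*Proof.* A *word* is an element $y\in X^{\mathbb Z_a}$ with $a$ odd and $3\le a<g$. Write $|y|=a$. For $x,x'\in X$, define an $a\times a$ matrix $B_y(x,x')$ whose $(i,j)$ entry is $1$ if $j=i\pm1$, $y_i=x$ and $y_j=x'$, and is $0$ otherwise. Then $B_y(x',x)=B_y(x,x')^{\mathsf T}$. With cyclic indices, put
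$$R^y_k(x_1,\dots,x_k)=|y|\operatorname{tr}\prod_{h=1}^kB_y(x_h,x_{h+1}),\qquad A_k(x_1,\dots,x_k)=\prod_{h=1}^kA(x_h,x_{h+1}).$$

The trace counts closed walks $i_1,\dots,i_k$ in the cycle $\mathbb Z_a$ with $y_{i_h}=x_h$ for all $h$. In particular $R_k^y\ge0$. Since $a$ is odd, a closed walk of length $a$ goes once around the cycle. So $R^y_a$ is a positive multiple of the indicator of the orbit of $y$ under shifts and reversal. Hence there are reals $\beta_y$ with
$$T_a-A_a=\sum_{|y|=a}\beta_yR^y_a\qquad(a=3,5,\dots,g-1).$$

Apply the power-sum lemma once for each word. This gives a finite set of indices $\nu$, each with a word $y(\nu)$ and a real $s_\nu$, such that for every word $y$,
$$\sum_{y(\nu)=y}s_\nu^k=\beta_y\mathbf 1_{k=|y|}\quad(k=3,5,\dots,g-1),\qquad\sum_{y(\nu)=y}s_\nu^g\le\delta .$$

Let $\Omega$ be the probability space of tuples $\omega=(\omega_\nu)$ of independent uniformly random signed permutation matrices, where $\omega_\nu$ has order $|y(\nu)|$. On $X\times\Omega$, define the symmetric function
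$$U\big((x,\omega),(x',\omega')\big)=A(x,x')+\sum_\nu s_\nu|y(\nu)|\operatorname{tr}\big(\omega_\nu^{\mathsf T}B_{y(\nu)}(x,x')\,\omega'_\nu\big).$$

A uniformly random signed permutation matrix $O$ of order $a$ satisfies $\mathbb EO=0$ and $\mathbb E\,O_{ij}O_{kl}=\delta_{ik}\delta_{jl}/a$. This gives the Schur orthogonality relation
$$\mathbb E\big[\operatorname{tr}(PO)\operatorname{tr}(O^{\mathsf T}Q)\big]=\operatorname{tr}(PQ)/a .$$

Consider a $k$-edge path with fixed $X$-coordinates $x_1,\dots,x_{k+1}$, and with fixed $\Omega$-coordinates $\omega,\omega'$ at its ends. Average the product of $U$ along the path over the inner $\Omega$-coordinates. All mixed terms vanish, by independence and $\mathbb EO=0$. By induction on $k$, the result is
$$\prod_{h=1}^kA(x_h,x_{h+1})+\sum_\nu s_\nu^k|y(\nu)|\operatorname{tr}\Big(\omega_\nu^{\mathsf T}\prod_{h=1}^kB_{y(\nu)}(x_h,x_{h+1})\,\omega'_\nu\Big).$$

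Now identify the two ends. The product of $U$ around a $k$-cycle, averaged over all but one of the $\Omega$-coordinates, equals
$$A_k+\sum_\nu s_\nu^kR_k^{y(\nu)}.\tag{2}$$
This does not depend on the remaining $\Omega$-coordinate, and it equals $T_k$ for odd $k<g$. Similarly, averaging a single edge over one $\Omega$-coordinate gives $A$.

For an odd cactus $H$, fix all $X$-coordinates and average out the $\Omega$-coordinates one end-block at a time. This gives $t(H,U)=t(H,\mathcal M)$.

Finally, (2) with $k=g$ gives
$$0\le t(C_g,U)-t(C_g,A)\le\delta\sum_y\mathbb ER^y_g .$$
The last sum does not depend on $\delta$, so it suffices to take $\delta$ small. ∎

**Rank-one models.** Let $X$ have two points, of masses $1/5$ and $4/5$, on which a function $\psi$ takes the values $2$ and $-1/2$. Then $\mathbb E\psi=0$, $\mathbb E\psi^2=1$ and $\mathbb E\psi^3=3/2$. For reals $\theta=(\theta_a)$, let $\mathcal M_\theta$ be the model with
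$$A=\psi\otimes\psi,\qquad T_a(x_1,\dots,x_a)=\theta_a\sum_i\psi(x_i).$$
The rooted density of $C_a$ in this model is $\theta_a\psi$. Odd cacti with a vertex of degree one have density zero. For odd $a,b$ and even $g$,
$$t(C_a,\mathcal M_\theta)=0,\qquad t(D_k(a,b),\mathcal M_\theta)=\theta_a\theta_b,\qquad t(C_g,\mathcal M_\theta)=1.\tag{3}$$

### 3.2 From kernels to bounded models

**Lemma 2.** *Let $\ell\ge4$ and let $U$ be a kernel. There is a model $\mathcal M=(X,\pi,A,(T_a))$ on at most $N=(\ell+1)^{2\ell^2}$ points such that:*

*(a) $t(H,\mathcal M)=t(H,U)$ for every odd cactus $H$ with at most $\ell$ edges;*

*(b) $t(C_g,A)\le t(C_g,U)$ for every even $g\ge4$;*

*(c) if equality holds in (b) for some $g$, then $t(H,A)=t(H,U)$ for every graph $H$ with at most $\ell$ edges.*

*Proof.* Let $\mathcal H$ be the set of connected rooted odd cacti with at most $\ell$ edges. It includes the one-vertex graph, for which $u_H=1$. Each member can be described by a list of $\ell$ pairs from $\{0,\dots,\ell\}$, so $|\mathcal H|\le(\ell+1)^{2\ell}$.

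Consider the vector of all products $u_{H_1}\cdots u_{H_\ell}$ with $H_i\in\mathcal H$. It has at most $N$ coordinates, one of them constant. Its mean lies in the convex hull of its values. By Carathéodory's theorem, as in Richter [8], there is a probability measure $\pi$ with support $X\subset[0,1]$, $|X|\le N$, that gives each product the same integral as Lebesgue measure does. Since $1$ is an allowed factor, this covers all products of at most $\ell$ factors.

Let $S\subset L^2[0,1]$ be the span of the $u_H$ with $H\in\mathcal H$. The Gram matrices of the $u_H$ under the two measures agree. So $u_H\mapsto u_H|_X$ extends to a linear isometry $S\to L^2(\pi)$. Extend it by zero on $S^\perp$ to an operator $J$. Then $\Pi=J^*J$ is the orthogonal projection onto $S$.

Let $A$ be the kernel on $X$ whose operator is $JUJ^*$. Define $T_a$ by requiring, for all $h_1,\dots,h_a\in L^2(\pi)$,
$$\mathbb E\Big[T_a(x_1,\dots,x_a)\prod_ih_i(x_i)\Big]=\int\prod_{i\in\mathbb Z_a}U(z_i,z_{i+1})\,(J^*h_i)(z_i)\,dz .\tag{4}$$
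The functions $J^*h_i$ lie in $S$ and so are bounded. The right side is multilinear and invariant under shifts and reversal. Hence this defines a model.

(a) We show by induction on $\|H\|$ that the rooted density of each $H\in\mathcal H$ in $\mathcal M$ is $Ju_H=u_H|_X$. This is clear for the one-vertex graph. Otherwise there are three cases.

- The root lies in several blocks. Then both rooted densities factor over the branches at the root, and restriction to $X$ respects products.
- The only block at the root is a bridge, leading to a rooted graph $H'$. Then the density in $\mathcal M$ is $AJu_{H'}=JU\Pi u_{H'}=JUu_{H'}=Ju_H$.
- The only block at the root $v_1$ is a cycle $v_1\dots v_a$, with rooted graphs $H_2,\dots,H_a$ attached at its other vertices. Take $h_i=Ju_{H_i}$ for $i\ge2$ in (4). The left side is the inner product of $h_1$ with the rooted density in $\mathcal M$. The right side is $\langle J^*h_1,u_H\rangle=\langle h_1,Ju_H\rangle$. As $h_1$ is arbitrary, the claim follows.

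Integrating over the root and multiplying over components proves (a).

(b) Let $(e_i)$ be an orthonormal basis of $S$ consisting of eigenvectors of $\Pi U\Pi$. Put $\alpha_i=\langle e_i,Ue_i\rangle$. Then $A=\sum_i\alpha_i\,Je_i\otimes Je_i$. Jensen's inequality for the spectral measures of $U$ gives
$$t(C_g,A)=\sum_i\alpha_i^g\le\sum_i\langle e_i,U^ge_i\rangle\le\operatorname{tr}U^g=t(C_g,U).$$

(c) If equality holds, then $\langle v,U^gv\rangle=0$ for every $v\perp S$, so $Uv=0$. Thus $U=\Pi U\Pi=\sum_i\alpha_i\,e_i\otimes e_i$. Expanding each edge of $H$ gives
$$t(H,U)=\sum_{(i_f)_{f\in E(H)}}\ \prod_{f\in E(H)}\alpha_{i_f}\prod_{v\in V(H)}\int\prod_{f\ni v}e_{i_f}.$$
Each integrand is a product of at most $\ell$ elements of $S$. So the integrals do not change when $e_i$ is replaced by $Je_i$ and Lebesgue measure by $\pi$. The resulting expression is $t(H,A)$. ∎

### 3.3 The classification

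*Proof of Theorem A.* Suppose $c(\mathcal D,\mathcal M)<0$ for some model. Apply Lemma 1 with $g$ if $g<\infty$, and with an even integer larger than $\ell$ otherwise. The resulting kernel reproduces every entry of $c(\mathcal D,\mathcal M)$, except that $c_g$ may increase by up to $\eta\,s_{\mathcal D}(C_g)$. For small $\eta$, it shows that $\mathcal D$ is of Class II.

From now on, suppose that $c(\mathcal D,\mathcal M)\ge0$ for every model on at most $N$ points. Take any kernel $U$, and let $\mathcal M$ and $A$ be given by Lemma 2.

If $g=\infty$, then $c(\mathcal D,U)=c(\mathcal D,\mathcal M)\ge0$, so $\mathcal D$ is not of Class II. Moreover, Lemma 1 applied to the rank-one model with $\theta=0$ gives a non-zero kernel for which all coefficients vanish. So $\mathcal D$ is of Class III.

If $g<\infty$, then $c_k(\mathcal D,U)=c_k(\mathcal D,\mathcal M)$ for even $k<g$, and
$$c_g(\mathcal D,U)=c_g(\mathcal D,\mathcal M)+s_{\mathcal D}(C_g)\big(t(C_g,U)-t(C_g,A)\big).$$
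Therefore $c(\mathcal D,U)\le0$ forces equality in Lemma 2(b). In that case $c(\mathcal D,A)=c(\mathcal D,U)$ by Lemma 2(c). Also $A\neq0$ whenever $U\ne0$, since $t(C_g,A)=t(C_g,U)$. This proves statements 1 and 2.

For fixed $\ell$ and $g$, the conditions in 1 and 2 are existential formulas over the reals. Their bound variables are the entries of $\pi$, of $A$, and of $T_a$ for $a\le\ell$. Their free variables are the $s_{\mathcal D}(H)$. The value of $g$ can be read from the signs of $s_{\mathcal D}(C_4),s_{\mathcal D}(C_6),\dots$. Tarski's quantifier elimination [9] now gives the decision tree.

For $\mathcal D=\{F\}$, condition 1 is an existential sentence of length $2^{\ell^{O(1)}}$. The existential theory of the reals is in PSPACE [3], which gives the space bound. Graphs with at most three edges are weakly locally common because $c_2\ge0$. ∎

## 4. Graphs with prescribed coefficients

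Theorems B and C use the same construction. Fix a finite set $\Lambda$ of odd integers, each at least $3$. Fix an odd $w>\max\Lambda$ and an even $n>4w$. Put $r=n+2w$, so that $r$ is even and $2r<3n$. For a kernel $U$ and $a,b\in\Lambda$, put
$$M(a,b)=t(D_r(a,b),U)=\sum_j\lambda_j^r\,m_j(a)m_j(b).$$
The matrix $M$ is positive semidefinite.

We identify a multiset on $\Lambda$ with its vector of multiplicities. An *instruction* is a triple $(\epsilon,p,q)$, where $\epsilon\in\{1,0,-1\}$ and $p,q$ are multisets on $\Lambda$ of size at least two. A *program* is a finite list of instructions in which every element of $\Lambda$ occurs. Its *value* at $U$ is
$$\Psi(U)=\sum_{(\epsilon,p,q)}\epsilon\sum_{a,b\in\Lambda}p(a)q(b)M(a,b)^2 .$$

Call $U$ *admissible* if

- $U$ is balanced;
- $t(C_a,U)=0$ for all $a\in\Lambda$;
- $p^{\mathsf T}Mp=0$ for every multiset $p$ occurring in the program, in either position.

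The last condition says that $p\cdot m_j=0$ for all $j$. It implies $Mp=0$.

Call a graph *long* if it is $C_k$ or $D_k(a,b)$, where $k>2n$ is even and $a,b\in\Lambda$.

**Lemma 3.** *For every program there is a graph $F_0$, with no even cycle shorter than $4n$, that has the following property. Let $Y$ be any disjoint union of long graphs, and let $F=F_0\sqcup Y$.*

*(a) If $U$ is not admissible, then $(c_2(F,U),c_4(F,U),\dots,c_r(F,U))>0$.*

*(b) If $U$ is admissible, then for every even $k$ with $2\le k\le3n$,*
$$c_k(F,U)=\mathbf 1_{k=2r}\,\Psi(U)+\sum_{Z}t(Z,U),$$
*where $Z$ runs over the $k$-edge components of $Y$.*

*The graph $F_0$ can be built in time polynomial in $n$ and the total size of the multisets in the program.*

*Proof.* **Construction.** Let $G_1(p,q)$ be the complete bipartite graph whose two sides are labelled by the multisets $p$ and $q$. Obtain $G_0(p,q)$ from it by splitting each vertex of the second side into vertices of degree one, keeping the labels. Obtain $G_{-1}(p,q)$ by splitting the vertices of both sides. Each $G_\epsilon(p,q)$ has three properties:

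- it has $p(a)q(b)$ edges from label $a$ on the first side to label $b$ on the second;
- every edge has exactly $1-\epsilon$ ends of degree one;
- the labels of the neighbours of a non-leaf vertex form the multiset $p$ or $q$.

For each instruction, take two copies of each of $G_\epsilon(p,q)$, $G_0(p,p)$ and $G_0(q,q)$. Let $G$ be the disjoint union of all these graphs, and let $a_v$ be the label of the vertex $v$.

Replace each edge of $G$ by a path of length $n$. At each $v\in V(G)$, attach a $w$-edge *lollipop*: a path of length $w-a_v$ leading to a new cycle $C_{a_v}$.

Finally, let $h_a$ be the number of ordered adjacent pairs $(v,v')$ in $G$ such that $v$ is not a leaf and $a_{v'}=a$. This number is even, because we took two copies of everything. Add $h_a/2$ disjoint copies of the long graph $D_{2n+2w}(a,a)$ for each $a$.

The result is $F_0$. Since $G$ is bipartite, every even cycle of $F_0$ has length at least $4n$.

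**Small subgraphs.** If $U$ is not balanced, then $c_2>0$. So assume it is balanced. Only subgraphs of minimum degree at least two now contribute.

Such a subgraph contains each subdivided edge either entirely or not at all. If it has at most $3n$ edges, it contains at most two subdivided edges, because $G$ has no triangle. Its components are therefore of the following kinds:

1. a cycle $C_a$ with $a\in\Lambda$;
2. $D_r(a_v,a_{v'})$, for an edge $vv'$ of $G$;
3. $D_{2n+2w}(a_{v'},a_{v''})$, for a two-edge path $v'vv''$ of $G$;
4. a graph of kind 3 together with the lollipop at $v$, which has the odd size $2n+3w$;
5. a long component of $F$.

Components of kind 2 have more than $n$ edges. Those of kinds 3–5 have more than $2n$.

**Proof of (a).** Suppose $t(C_a,U)\ne0$ for some $a\in\Lambda$, and take the least such $a$. Since $2a<r$, only unions of odd cycles contribute up to order $2a$. So $c_k=0$ for even $k<2a$, and
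$$c_{2a}=s_F(C_a\sqcup C_a)\,t(C_a,U)^2>0 .$$

Now suppose all $t(C_a,U)$ vanish, so that subgraphs with a component of kind 1 contribute nothing. Put $d_e=M(a_v,a_{v'})$ for $e=vv'\in E(G)$. Then $c_k=0$ for even $k<r$, and
$$c_r=\sum_ed_e=\sum_{(\epsilon,p,q)}\big((p+q)^{\mathsf T}M(p+q)+p^{\mathsf T}Mp+q^{\mathsf T}Mq\big).$$
This is zero if $U$ is admissible and positive otherwise.

**Proof of (b).** Let $U$ be admissible. A contributing subgraph of even size at most $3n$ is a single component of kind 2, 3 or 5, or a pair of components of kind 2. We have just seen that the single components of kind 2 sum to zero.

For a non-leaf $v$ of $G$ and every $j$, we have $\sum_{v'\sim v}m_j(a_{v'})=0$. Squaring gives
$$\sum_{\{v',v''\}\subseteq N_G(v)}m_j(a_{v'})m_j(a_{v''})=-\frac12\sum_{v'\sim v}m_j(a_{v'})^2,$$
where the left sum is over pairs of distinct neighbours. By (1), the components of kind 3 therefore cancel exactly against the long components of $F_0$.

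The pairs of components of kind 2 have $2r$ edges. They correspond to unordered pairs of vertex-disjoint edges of $G$. Their total contribution is
$$\sum_{\{e,e'\}:\,e\cap e'=\emptyset}d_ed_{e'}=\frac12\Big[\Big(\sum_ed_e\Big)^2-\sum_v\Big(\sum_{e\ni v}d_e\Big)^2+\sum_ed_e^2\Big].$$
Here $\sum_ed_e=0$, and $\sum_{e\ni v}d_e=0$ at every non-leaf $v$. So an edge with $1-\epsilon$ leaf ends contributes $\frac12\epsilon\,d_e^2$. Each gadget occurs twice, so the total is $\Psi(U)$. Only the components of $Y$ remain. ∎

To obtain connected graphs, let $\widehat F$ be formed from $F$ by adding a new vertex and joining it to every vertex of $F$ by internally disjoint paths of length $3n+1$.

**Lemma 4.** *(a) Suppose $F$ contains a two-edge path. For each kernel, the sequence $(c_2,c_4,\dots,c_{3n})$ has the same lexicographic sign for $F$ and for $\widehat F$.*

*(b) Let $k\le3n$. Suppose $F$ and $F'$ have the same number of vertices, and the same number of copies of each connected graph with at most $k$ edges. Then $\widehat F[\ell]=\widehat{F'}[\ell]$ for all $\ell\le k$.*

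*Proof.* (a) For a kernel that is not balanced, $c_2>0$ for both graphs. For a balanced kernel the coefficients agree, since a subgraph with minimum degree at least two and at most $3n$ edges uses no new edge.

(b) Consider a connected subgraph of $\widehat F$ with at most $k$ edges. The counts of those avoiding $V(F)$ depend only on $|V(F)|$. Any other consists of a connected subgraph of $F$, possibly a single vertex, with initial segments of new paths attached. Hence the counts of connected graphs with at most $k$ edges agree in $\widehat F$ and $\widehat{F'}$.

These counts determine the counts of all graphs with at most $k$ edges, by a standard induction on the number of components. Indeed, the number of embeddings of $H_1\sqcup H_2$ is the product of the numbers for $H_1$ and $H_2$, minus the numbers for their overlapping unions. Those unions have fewer components and no more edges. ∎

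## 5. Proof of Theorem B

We make $c_g$ a sum of squares that vanishes at a non-zero kernel. We then choose the sign of a much later coefficient.

Take $\Lambda=\{3,5,\dots,39\}$, so $|\Lambda|=19$. Take $w=41$ and $n=g/2-82$. Then $n\ge246$ is even and $2r=g$.

**Step 1: a bilinear form.** Let $I=\{\pm1,\pm2,\pm3\}$. Let $\sigma$ be the permutation of $I$ given by
$$1\mapsto2\mapsto3\mapsto1,\qquad-1\mapsto-3\mapsto-2\mapsto-1 .$$
The six numbers $\rho_j=\sigma(j)/j$ are $2^{\pm1},3^{\pm1},(3/2)^{\pm1}$. The numbers $1$, $\rho_j$, and $\rho_i\rho_j$ for $i\ne j$ all lie in the 13-element set
$$\{1,\ 2^{\pm1},\ 3^{\pm1},\ (3/2)^{\pm1},\ 6^{\pm1},\ (4/3)^{\pm1},\ (9/2)^{\pm1}\}.$$
The six squares $\rho_j^2$ are $4^{\pm1},9^{\pm1},(9/4)^{\pm1}$, and lie outside this set.

Let $\beta$ range over these 19 positive rationals and $a$ over $\Lambda$. Up to scaling of rows, $(\beta^a)$ is a Vandermonde matrix in the distinct numbers $\beta^2$, so it is invertible. Hence there are integers $\mu(a)$ and $\kappa>0$ such that
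$$\sum_a\mu(a)=0,\qquad\sum_a\mu(a)\rho_j^a=0,\qquad\sum_a\mu(a)(\rho_i\rho_j)^a=\kappa\,\delta_{ij}\qquad(i,j\in I).\tag{5}$$
For $m,m'\in\mathbb R^\Lambda$, put $[m,m']=\sum_a\mu(a)m(a)m'(a)$.

**Step 2: a sum of squares.** Choose an integer $K>\max_a|\mu(a)|$. Put $q(a)=K$ and $p(a)=K+\mu(a)$. Use the program
$$(1,p,p),\quad(1,q,q),\quad(-1,p,q),\quad(-1,q,p).$$
Since $p-q=\mu$, its value at any kernel is
$$\Psi(U)=\sum_{a,b}\mu(a)\mu(b)M(a,b)^2=\sum_{i,j}\lambda_i^r\lambda_j^r\,[m_i,m_j]^2 .$$

Let $Y_0$ consist of one $C_g$ and, for each ordered pair $(a,b)\in\Lambda^2$, exactly $2K-2\mu(a)\delta_{ab}$ copies of $D_g(a,b)$. For admissible $U$ we have $\sum_am_j(a)=0$ for all $j$. By (1), the densities of the components of $Y_0$ then sum to
$$\sum_j\lambda_j^g\big(1-2[m_j,m_j]\big).$$

Let $Y_+$ consist of 18 copies of $D_{3n}(a,a)$ for each $a\in\Lambda$. Let $Y_-$ consist of one copy of $D_{3n}(a,b)$ for each ordered pair with $a\ne b$. Put
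$$F_\pm=F_0\sqcup Y_0\sqcup Y_\pm .$$
By Lemma 3, for admissible $U$ all even coefficients up to order $3n$ vanish, except possibly
$$c_g(F_\pm,U)=\sum_{i,j}\lambda_i^r\lambda_j^r\big([m_i,m_j]-\delta_{ij}\big)^2,\tag{6}$$
$$c_{3n}(F_+,U)=18\sum_j\lambda_j^{3n}|m_j|^2,\qquad c_{3n}(F_-,U)=-\sum_j\lambda_j^{3n}|m_j|^2 .\tag{7}$$
Here $|\cdot|$ is the Euclidean norm on $\mathbb R^\Lambda$.

Since $r$ is even, (6) is non-negative. If it vanishes and $U\ne0$, then $[m_j,m_j]=1$ for every $j$, so $c_{3n}(F_+,U)>0$. Together with Lemma 3(a), this shows that $(c_2,\dots,c_{3n})>0$ for $F_+$ and every non-zero kernel.

**Step 3: a non-zero kernel at which (6) vanishes.** We first note that every symmetric 3-tensor is the third-moment tensor of a finitely supported random vector with mean zero and identity covariance.

To see this, write the tensor as a finite sum $\sum_kv_k^{\otimes3}$. Take independent two-valued random variables $\xi_k$ with mean $0$, third moment $1$ and small variance. A suitably scaled, centred indicator of a rare event has these properties. The vector $\sum_k\xi_kv_k$ has the required third moments, and its covariance $\Sigma$ satisfies $\Sigma\preceq\mathrm{Id}$ if the variances are small enough. Now add $(\mathrm{Id}-\Sigma)^{1/2}\zeta$, where $\zeta$ is an independent uniformly random sign vector. This corrects the covariance and leaves the third moments unchanged.

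Put $\tau=\kappa^{-1/2}$ and $\bar\rho_j=\frac1{19}\sum_{a\in\Lambda}\rho_j^a$. Distinct ordered pairs $(i,j)$ give distinct monomials $z_i^2z_j$. So there are orthonormal mean-zero step functions $(\phi_j)_{j\in I}$ with
$$\int\phi_i^2\phi_j=\begin{cases}\tau&\text{if }i=\sigma(j),\\-\tau\bar\rho_j&\text{if }i=j,\\0&\text{otherwise.}\end{cases}$$

Let $U_*=\sum_{j\in I}j\,\phi_j\otimes\phi_j$. This kernel is balanced. Its spectrum is symmetric, so $t(C_a,U_*)=0$ for odd $a$. Since $u_a=\sum_{i\in I}i^a\phi_i^2$, we get
$$m_j(a)=\tau(\rho_j^a-\bar\rho_j).$$
Hence $\sum_am_j(a)=0$. By (5), also $\mu\cdot m_j=0$ and $[m_i,m_j]=\delta_{ij}$.

So $U_*$ is admissible and (6) vanishes at $U_*$. By (7), the first non-zero even coefficient of $F_-$ at $U_*$ is $c_{3n}<0$. Moreover, for both graphs the sequence $(c_2,\dots,c_g)$ is non-negative at every kernel and zero at $U_*$.

**Step 4: equality of decks.** Let $k=3n-82=\frac32g-328$. The joining path of $D_{3n}(a,b)$ has length $3n-a-b>k$. So a connected subgraph with $k'\le k$ edges either lies in this path or uses edges of exactly one of the two cycles.

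There are $3n-a-b-k'+1$ subgraphs of the first type, all of them paths. The count of each isomorphism type among those using a given cycle depends only on the length of that cycle. Thus, for each connected $H$ with at most $k$ edges, there is a function $\alpha_H$ such that
$$s_{D_{3n}(a,b)}(H)=\alpha_H(a)+\alpha_H(b).$$
Both $Y_+$ and $Y_-$ therefore contain $36\sum_a\alpha_H(a)$ copies of $H$. Both have $342(3n-1)$ vertices.

Set $F^\pm=\widehat{F_\pm}$. These graphs are connected and have even girth $g$. Statement 1 follows from Lemma 4(b). Statements 2 and 3 follow from Steps 2 and 3 and Lemma 4(a). ∎

## 6. Proof of Theorem C

Abrahamsen, Adamaszek and Miltzow [1] proved that the following problem is ∃ℝ-complete: given equations of the forms $x=1$, $x+y=z$ and $xy=1$, decide whether they have a solution with all variables in $[1/2,2]$. From such a system we build, in polynomial time, a connected graph that is weakly locally common exactly when there is no such solution.

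**Homogenization.** Introduce a variable $x_0$, and a variable $x'$ for each original variable $x$. Replace the three types of equation by the quadratic forms
$$x_0(x-x_0),\qquad x_0(x+y-z),\qquad xy-x_0^2 .$$
For each original variable $x$, add the form $(2x-x_0)(2x_0-x)-x'^2$. Call all these forms $Q_1,\dots,Q_s$, and let $d$ be the number of variables.

A common zero with $x_0=0$ satisfies $2x^2+x'^2=0$ for every $x$, so it is trivial. When $x_0=1$, the added forms express the constraints $x\in[1/2,2]$. So the system is solvable if and only if the $Q_h$ have a common zero in $\mathbb R^d\setminus\{0\}$.

For a symmetric $d\times d$ matrix $W$, obtain $\widetilde Q_h(W)$ from $Q_h(z_1,\dots,z_d)$ by replacing each monomial $z_iz_j$ by $W_{ij}$. Put
$$\Phi(W)=\sum_{i<j}(W_{ii}W_{jj}-W_{ij}^2)+\sum_h\widetilde Q_h(W)^2 .$$
For positive semidefinite $W$ we have $\Phi(W)\ge0$. Equality holds if and only if $W=zz^{\mathsf T}$ for a common zero $z$ of the $Q_h$.

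**The program.** Let $e_1,\dots,e_d$ be the standard basis of $\mathbb R^d$, and let
$$R=\{\pm e_i\}\cup\{\pm(e_i+e_j):i\le j\}.$$
Identify $R$ with $\Lambda=\{3,5,\dots,2|R|+1\}$ by any bijection. Put $w=2|R|+3$ and $n=4w+2$.

Include the instruction $(0,p,p)$ for each multiset $p$ of the form $\{v,-v\}$ with $v\in R$, or of the form $\{e_i,e_j,-e_i-e_j\}$. A function on $R$ sums to zero over all these multisets if and only if it is the restriction of a linear functional on $\mathbb R^d$. So for admissible $U$, the matrix $M$ is the restriction of a positive semidefinite bilinear form. Let $W_{ij}=M(e_i,e_j)$ be its matrix.

Polarizing $M(v,v')^2$ in each argument shows that
$$E_{ij,kl}=2(W_{ik}W_{jl}+W_{il}W_{jk})$$
is a signed sum of nine terms $M(v,v')^2$ with $v,v'\in R$. Also,
$$E_{ik,jl}+E_{il,jk}-E_{ij,kl}=4W_{ij}W_{kl}.$$
Hence $4\Phi(W)$ is a signed sum of polynomially many terms $M(v,v')^2$.

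For each term $\pm M(v,v')^2$, include the instruction $(\pm1,\{v,-v\},\{v',-v'\})$. This adds no new admissibility condition, and it contributes $\pm4M(v,v')^2$. Thus $\Psi(U)=16\Phi(W)$ for admissible $U$.

Let $Y$ consist of $C_{3n}$ and the dumbbells $D_{3n}(e_i,-e_i)$ for $1\le i\le d$. Put $F=F_0\sqcup Y$. By Lemma 3, for admissible $U$ all even coefficients up to order $3n$ vanish, except possibly
$$c_{2r}=16\Phi(W),\qquad c_{3n}=t(C_{3n},U)+\sum_it(D_{3n}(e_i,-e_i),U).$$

**Suppose the system has no solution.** Let $U\ne0$ be admissible. Then $c_{2r}>0$ unless $W=0$. If $W=0$, then all $m_j(e_i)$ vanish, so $c_{3n}=t(C_{3n},U)>0$ by (1). Together with Lemma 3(a), this gives $(c_2,\dots,c_{3n})>0$ for every non-zero kernel.

**Suppose the system has a solution.** Take a common zero $z$ with $|z|^2=2$, and put $\theta_v=\langle z,v\rangle$ for $v\in R$. Put $\theta_a=0$ for odd $a\notin\Lambda$. Apply Lemma 1 to $\mathcal M_\theta$, with $3n$ in place of $g$ and with $\eta=1/2$. By (3), the resulting kernel is admissible and has $W=zz^{\mathsf T}$. Therefore
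$$c_{2r}=0,\qquad c_{3n}\le\tfrac32-|z|^2<0 .$$

By Lemma 4(a), the connected graph $\widehat F$ is weakly locally common if and only if the system has no solution. ∎

## 7. Proof of Proposition D

Let $Q$ be the 14-edge graph formed by joining three disjoint triangles to a new vertex, by paths of lengths $1$, $2$ and $2$. It contains one copy of $D_{10}(3,3)$ and two copies of $D_9(3,3)$. Put
$$Z=C_{14}\sqcup2D_{10}(3,5)\sqcup D_{10}(5,5),$$
$$H_1=Z\sqcup D_{10}(3,3)\sqcup2D_9(3,3),\qquad H_2=Z\sqcup Q\sqcup3C_3\sqcup5K_2 .$$

Both graphs have even girth 14 and the same number of edges. Outside $Z$, each has six disjoint triangles, one $D_{10}(3,3)$ and two copies of $D_9(3,3)$. Each of these dumbbells is disjoint from the other four triangles. A basic graph with at most 14 edges has at most one dumbbell component. So $H_1$ and $H_2$ have the same counts of all such basic graphs.

Let $U\neq0$ be balanced. For both graphs, $c_2=c_4=0$ and $c_6=28\,t(C_3,U)^2$. If $c_6=0$, then $c_8=0$ and
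$$c_{10}=5\,t(C_5,U)^2+\|U^2u_3+u_5\|_2^2 .$$
If also $c_{10}=0$, then $c_{12}=0$ and
$$c_{14}(H_1,U)=t(C_{14},U)>0,\qquad c_{14}(H_2,U)=t(C_{14},U)+t(Q,U).$$
So $H_1$ is weakly locally common.

For $H_2$, take the rank-one model with $\theta_3=-1$ and $\theta_5=1$. In it, $Q$ has density $-\mathbb E\psi^3=-3/2$. Lemma 1 with $g=14$ and $\eta=1/4$ gives a balanced kernel with $c_2=\dots=c_{12}=0$ and $c_{14}(H_2,U)\le-1/4$. So $H_2$ is not weakly locally common. ∎
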